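\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zh}{\ZZ[\frac12]}
\newcommand{\OO}{\mathcal O}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\sGW}{\mathbf{GW}}
\newcommand{\sH}{\mathbf H}
\newcommand{\HZ}{\mathbf H\ZZ}
\newcommand{\KW}{\mathbf K^W}
\newcommand{\kM}{\mathbf k^M}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tw}[1]{\{#1\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
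\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\title{The vanishing of oriented intersection multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Fasel and Srinivas that Serre's vanishing theorem holds in the Grothendieck--Witt groups of every regular local ring in which $2$ is invertible. The stable Adams operations on Hermitian $K$-theory yield the statement up to bounded torsion, even for complete intersections. For regular rings we remove the torsion using the very effective filtration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $(R,\mm,k)$ be a regular local ring of dimension $n$, and consider two finitely generated modules whose supports $Z$ and $T$ meet only at the closed point. Serre \cite{Serre} conjectured that their intersection multiplicity is zero when $\dim Z+\dim T<n$, and proved this when $R$ is unramified. The general case is due to Roberts \cite{Roberts} and to Gillet and Soul\'e \cite{GS}. The latter view the multiplicity as a product in $K$-theory with supports, and apply Adams operations: each factor has weights at least the codimension of its support, while the target has weight exactly $n$. Both proofs extend to perfect complexes over complete intersections. A proof of the companion positivity conjecture has recently been announced \cite{OAIpos}.

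When the modules carry bilinear forms, their multiplicity is refined by an element of a Grothendieck--Witt group of $k$. Fasel and Srinivas \cite[Conjecture~1]{FS} conjectured that these \emph{oriented} multiplicities vanish as well. Precisely, if $2$ is invertible in $R$, $Z\cap T=\{\mm\}$ and $\dim Z+\dim T<n$, then the product
\[
\GW^i_Z(R)\times \GW^j_T(R)\to \GW^{i+j}_{\mm}(R)\simeq \GW^{i+j-n}(k)
\]
should be zero for all $i,j$. They proved this when $R$ contains a field or is essentially smooth over a discrete valuation ring, and Feld \cite{Feld21} obtained an analogue for Chow--Witt groups over a perfect field. To our knowledge the ramified case has remained open. Note that Gersten's conjecture for $K$-theory, which underlies the usual arguments over a field, is not available there: counterexamples are given in \cite{Feld26,OAIger}.\\

The purpose of this paper is to establish the following two statements, for products of any number of classes whose supports meet only at $\mm$ and have codimensions adding up to more than $n$:
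\begin{enumerate}[label={(\arabic*)}]
\item if $R$ is a complete intersection, the oriented multiplicity is killed by a power of $2$ depending only on $n$ and the number of factors (Theorem~\ref{thm:ci}),
\item if $R$ is regular, it is zero (Theorem~\ref{thm:main}).
\end{enumerate}
The second one contains the conjecture of Fasel and Srinivas.

For (1) we follow Gillet and Soul\'e, using the stable Adams operations on Hermitian $K$-theory constructed by Fasel and Haution \cite{FH}. Being stable, these operations commute with d\'evissage, and the formulas of \cite{FH} determine their eigenvalues on the groups of a field. The eigenvalues are no longer integers, but powers of the form $3(1+2\langle-1\rangle)$.

Differences of eigenvalues act as zero on the Witt ring of a field of positive characteristic, so (2) requires a further argument. We replace the weights by the very effective filtration, which is multiplicative by construction. We show that, after completion at $2$ and at the Hopf map $\eta$, a class supported in codimension $c$ lifts to the $c$-th stage of this filtration. The completion is what makes this possible. The layers of the filtration involve the Witt sheaf, which has no transfers along arbitrary alterations; but modulo $2$ and $\eta$ they are built from motivic cohomology, which does. The solution of the homotopy limit problem then shows that the completion has lost nothing.

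We do not know whether the torsion in (1) can be nonzero for singular rings, and we do not treat residue characteristic two.\\

\noindent\textbf{Attribution}.
The lifting argument needs absolute purity for motivic cohomology modulo $2$. Purity away from the characteristic is the subject of the recent preprint \cite{Jin}, and we claim no novelty for Section~\ref{sec:purity}. It is included to give a full proof of the one case that we use, and follows Gabber's strategy for \'etale cohomology \cite[Expos\'e~XVI]{ILO}. The description of the very effective filtration is due to Bachmann, and the tower of fields in the appendix is a construction of Merkurjev.

\section{Grothendieck--Witt groups with supports}\label{sec:supports}

All schemes are noetherian of finite dimension, quasi-projective over an affine scheme, and defined over $\Zh$. We write $\SH(X)$ for the stable motivic homotopy category of $X$, and $\one$ for its unit. An object of $\SH(\Zh)$ and its pullbacks are denoted by the same letter.

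\begin{notation}
We set $E\tw{w}=\Sigma^{2w,w}E$. For a closed subset $Z\subset X$, we let $A_Z\in\SH(X)$ be the suspension spectrum of $X/(X\smallsetminus Z)$, and $\Gamma_Z(X,E)$ the spectrum of maps $A_Z\to E$. We put $E^{a,b}_Z(X)=\pi_0\Gamma_Z(X,\Sigma^{a,b}E)$, and omit $Z$ when $Z=X$.
\end{notation}

The object $A_Z$ is compact, and $A_Z\wedge A_T=A_{Z\cap T}$, so that a pairing of spectra induces products with supports. For $E\in\SH(\Zh)$, the functor $\Gamma(-,E)$ turns cofiltered limits of schemes with affine transition maps into colimits. Filtering by codimension, we thus obtain a finite filtration of $\Gamma_Z(X,E)$, natural in $E$, whose $q$-th graded piece is
\begin{equation}\label{eq:coniveau}
\bigoplus_{x\in Z,\ \dim\OO_{X,x}=q}\Gamma_x(\OO_{X,x},E).
\end{equation}

Let $\sGW\in\SH(\Zh)$ be the ring spectrum representing Hermitian $K$-theory \cite{PW,CHN}, and
\[
\GW^i_Z(X)=\pi_0\Gamma_Z(X,\sGW\tw i).
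\]
When $X$ is regular, these are the Grothendieck--Witt groups of perfect complexes supported on $Z$ considered in \cite{Walter,FS}, and the product is induced by the tensor product of forms (see \cite[Proposition~5.6 and \S9]{Schlichting} and \cite{CHN}). For general $X$ they are the homotopy invariant versions of these groups, and receive maps from them. Over $\Zh$ the multiplication of $\sGW$ is determined by its effect on classes of bundles \cite[\S13]{PW}, so it is also the one used in \cite{FH}.

We write $\gamma\in\GW^4(\Zh)$ for the periodicity element, and $\tau\in\GW^2(\Zh)$ for the class of the symplectic plane. For a field $F$ we have \cite{Walter}
\begin{equation}\label{eq:fields}
\GW^0(F)=\GW(F),\quad \GW^1(F)=0,\quad \GW^2(F)=\ZZ\cdot\tau,\quad \GW^3(F)=\ZZ/2,
\end{equation}
and the last group is unchanged under field extensions. The torsion of all these groups is $2$-primary.

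Let now $f_1,\dots,f_r$ be a regular sequence of functions on a scheme $Y$, and $\iota\colon X\to Y$ its zero scheme. The morphism $(f_1,\dots,f_r)\colon Y\to\mathbb A^r$ induces a map $\kappa\colon A_X\to\one\tw r$ in $\SH(Y)$. By the localisation theorem, $\iota_*$ is fully faithful and $\iota_*\iota^*E=A_X\wedge E$. For $Z\subset X$ closed and $E\in\SH(Y)$, the spectrum $\Gamma_Z(X,E)$ is therefore that of maps $A_Z\to A_X\wedge E$ in $\SH(Y)$. Composing with $\kappa$ yields the Gysin morphism of \cite{DJK}
\begin{equation}\label{eq:gysin}
\iota_*\colon\Gamma_Z(X,E)\to\Gamma_Z(Y,E\tw r),
\end{equation}
which is natural in $E$.

\begin{lem}\label{lem:projection}
Let $E$ be a ring spectrum, $Z,T\subset X$ closed subsets, $\alpha\in E^{*,*}_Z(X)$ and $\beta\in E^{*,*}_T(X)$. If $\iota_*\alpha=0$ in $E^{*,*}_Z(Y)$, then $\iota_*(\alpha\beta)=0$ in $E^{*,*}_{Z\cap T}(Y)$.
\end{lem}
\begin{proof}
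We work in $\SH(Y)$ and omit suspensions. For objects $M$ supported on $X$, the map $\one\to A_X$ induces a natural isomorphism $M\simeq M\wedge A_X$. Applying its naturality to $\alpha\colon A_Z\to A_X\wedge E$, we see that $\iota_*(\alpha\beta)$ is the composite
\[
A_Z\wedge A_T\xrightarrow{1\wedge\beta}A_Z\wedge A_X\wedge E\simeq A_Z\wedge E\xrightarrow{\iota_*\alpha\wedge 1}E\wedge E\to E.\qedhere
\]
\end{proof}

\begin{df}
Let $(A,\mm,F)$ be a regular local ring of dimension $q$. We say that $E\in\SH(\Zh)$ is \emph{pure along $A$} if, for every regular system of parameters of $A$, the Gysin morphism $E^{*,*}(F)\to E^{*+2q,*+q}_{\mm}(A)$ is bijective.
\end{df}

The spectra that are pure along $A$ form a subcategory closed under colimits, extensions and the functors $\Sigma^{a,b}$. We will use the following form of d\'evissage.

\begin{thm}[{\cite[Appendix~D]{DFJK}}]\label{thm:devissage}
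The spectrum $\sGW$ is pure along every regular local $\Zh$-algebra.
\end{thm}

\section{Adams operations and complete intersections}\label{sec:adams}

\subsection{The eigenvalues}
By \cite[Theorem~5.5.8]{FH}, the third stable Adams operation is a morphism of ring spectra $\sGW\to\sGW[\frac13]$. It extends to a ring endomorphism $\Psi$ of $\sGW[\frac13]$, which acts on all the groups $\GW^i_Z(X)[\frac13]$ and commutes with \eqref{eq:gysin}.

\begin{notation}
Let $\Lambda=\ZZ[\frac13][u]/(u^2-1)$. It acts on the groups $\GW^i_Z(X)[\frac13]$ through $u\mapsto\langle-1\rangle$. We set $\theta=3(1+2u)$, which is a unit of $\Lambda$ because $\theta\cdot(1-2u)=-9$.
\end{notation}

\begin{lem}\label{lem:eigen}
The operation $\Psi$ is $\Lambda$-linear. If $F$ is a field and $l\in\ZZ$, it acts on $\GW^{2l}(F)[\frac13]$ as multiplication by $\theta^{-l}$.
\end{lem}
\begin{proof}
On the group $\GW^{2l}$ of a smooth $\Zh$-scheme we have $\Psi=\omega(3)^{-l}\psi^3$, where $\psi^3$ is the Adams operation of the $\lambda$-ring structure and $\omega(3)=\theta\gamma$ \cite[Lemma~5.5.7 and Proposition~5.3.4]{FH}. Now $\psi^3\langle t\rangle=\langle t\rangle^3=\langle t\rangle$ for the coordinate $t$ of $\Gm$. Moreover $\psi^3(\gamma)=\gamma^3$, and $\psi^3(\tau)=\tau\gamma$ by \cite[Lemma~5.2.3]{FH}. By pullback, we obtain over any scheme and for any unit $a$
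\[
\Psi\langle a\rangle=\langle a\rangle,\qquad \Psi(\tau)=\theta^{-1}\tau,\qquad \Psi(\gamma)=\theta^{-2}\gamma.
\]
The first formula gives the linearity. By \eqref{eq:fields}, the groups $\GW^{2l}(F)$ are generated by the classes $\langle a\rangle\gamma^m$ and $\tau\gamma^m$, whence the second statement.
\end{proof}

We say that a $\Lambda[\Psi]$-module has \emph{weight} $w\in\ZZ$ if either $w$ is even and $\Psi$ acts as $\theta^{w/2}$, or $w$ is odd and the module is killed by $2$. By Lemma~\ref{lem:eigen} and \eqref{eq:fields}, the module $\GW^j(F)[\frac13]$ has weight $-j$.

\begin{lem}\label{lem:weights}
Let $Y$ be a regular scheme, and $Z$ a closed subset all of whose points have codimension in an interval $[c,d]$. Then every $\Lambda[\Psi]$-submodule of $\GW^i_Z(Y)[\frac13]$ has a filtration indexed by $q\in[c,d]$, whose $q$-th graded piece has weight $q-i$.
\end{lem}
\begin{proof}
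We use the filtration \eqref{eq:coniveau}. By Theorem~\ref{thm:devissage}, its $q$-th graded piece contributes a subquotient of a direct sum of modules $\GW^{i-q}(k(y))[\frac13]$. These identifications are given by Gysin morphisms, hence are $\Lambda[\Psi]$-linear.
\end{proof}

\subsection{Oriented multiplicities}
Let $Q$ be a regular local $\Zh$-algebra, $f_1,\dots,f_r$ a regular sequence in its maximal ideal, and $R=Q/(f_1,\dots,f_r)$. Every complete local complete intersection over $\Zh$ has such a presentation. Let $n$ be the dimension of $R$, $\mm$ its maximal ideal and $k$ its residue field. Write $\iota\colon\Spec R\to\Spec Q$ for the inclusion, and fix a regular system of parameters of $Q$.

Given closed subsets $Z_1,\dots,Z_s$ of $\Spec R$ with intersection $\{\mm\}$, and classes $\alpha_\nu\in\GW^{i_\nu}_{Z_\nu}(R)$, we define their \emph{oriented multiplicity}
\[
\chi(\alpha_1,\dots,\alpha_s)=\iota_*(\alpha_1\cdots\alpha_s)\in\GW^{i_1+\dots+i_s+r}_{\mm}(Q)\simeq\GW^l(k),\qquad l=i_1+\dots+i_s-n.
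\]
When $R$ is regular we take $Q=R$, and $\chi$ is just the product.

\begin{thm}\label{thm:ci}
For all $n,s$ there is a power $N$ of $2$ with the following property. In the above situation, if
\begin{equation}\label{eq:excess}
(n-\dim Z_1)+\dots+(n-\dim Z_s)>n,
\end{equation}
then $N\cdot\chi(\alpha_1,\dots,\alpha_s)=0$.
\end{thm}
\begin{proof}
If $l$ is odd, the group $\GW^l(k)$ is killed by $2$. Assume that $l$ is even. As the torsion of $\GW^l(k)$ is $2$-primary, we may invert $3$, and it suffices to find a nonzero integer depending only on $n,s$ that kills $\chi$.

Let $c_\nu=n-\dim Z_\nu$, and let $M_\nu$ be the image of
\[
\iota_*\colon\GW^{i_\nu}_{Z_\nu}(R)[\tfrac13]\to\GW^{i_\nu+r}_{Z_\nu}(Q)[\tfrac13].
\]
By Lemma~\ref{lem:projection} and the graded commutativity of the product, $\chi$ factors through a $\Lambda$-linear map
\[
M=M_1\otimes_\Lambda\dots\otimes_\Lambda M_s\to\GW^l(k)[\tfrac13].
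\]
Since $\Psi$ is multiplicative, this map is equivariant for its diagonal action on $M$.

The points of $Z_\nu$ have codimension between $c_\nu+r$ and $n+r$ in $\Spec Q$. By Lemma~\ref{lem:weights}, the module $M_\nu$ is thus filtered by pieces of weights $q_\nu-i_\nu$, where $c_\nu\le q_\nu\le n$. Hence $M$ has a filtration with at most $(n+1)^s$ pieces, indexed by the tuples $(q_1,\dots,q_s)$. If some $q_\nu-i_\nu$ is odd, the corresponding piece is killed by $2$. Otherwise $\Psi$ acts on it as $\theta^{e-l/2}$, where
\[
e=\tfrac12(q_1+\dots+q_s-n)
\]
is an integer, and $1\le e\le sn$ by \eqref{eq:excess}. On the other hand $\Psi$ acts on the target as $\theta^{-l/2}$. The image of $M$ therefore has a filtration with at most $(n+1)^s$ pieces, each killed by $2$ or by one of the elements $\theta^e-1$. Finally $\theta^e-1$ divides its norm $(9^e-1)((-3)^e-1)$, which is a nonzero integer.
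\end{proof}

\begin{rem}
In the Witt ring we have $\theta=-3$, so that $\theta^e-1$ is divisible by $4$. As $4$ kills the Witt ring of a field of odd characteristic, the above argument says nothing on the Witt class of $\chi$ when $R$ has mixed characteristic.
\end{rem}

\section{Purity for motivic cohomology modulo two}\label{sec:purity}

Let $\HZ\in\SH(\Zh)$ be the motivic cohomology spectrum \cite{Spitzweck,BEM}, and $\sH=\HZ/2$. This is an oriented commutative ring spectrum. We will use the following properties \cite[Theorem~1.1 and \S1.2]{BEM}.
\begin{enumerate}[label={(H\arabic*)}]
\item\label{H1} The theory $\sH^{*,*}$ satisfies cdh descent and the projective bundle formula. It vanishes in negative weights, and $\sH^{0,0}(X)$ is the ring of locally constant functions $X\to\ZZ/2$.
\item\label{H2} If $A$ is a field or a henselian discrete valuation ring, then $\sH^{a,b}(A)=H^a_{\text{\'et}}(A,\ZZ/2)$ for $a\le b$, compatibly with products and with the classes of units, and $\sH^{a,b}(A)=0$ for $a>b$.
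\end{enumerate}

\subsection{Fundamental classes}
We fix an odd prime $p$. Until Proposition~\ref{prop:allpure}, we consider regular quasi-projective schemes over $S=\Spec\ZZ_p$. A morphism $g\colon Y'\to Y$ between two of them is a smoothable local complete intersection morphism. If $d$ is its virtual relative dimension, the fundamental class of \cite{DJK} and the orientation of $\sH$ give a transformation
\[
\pp_g\colon g^*M\tw d\to g^!M,
\]
natural in the $\sH$-module $M$. It is compatible with composition and transversal base change, and is invertible when $g$ is smooth. For $g$ proper it induces Gysin morphisms $g_*$, which generalise \eqref{eq:gysin} and satisfy the projection and self-intersection formulas.

\begin{df}
Let $a\colon Y\to S$ be the structural morphism. We denote by $\varphi_Y\colon\sH\tw d\to a^!\sH$ the map $\pp_a$, and by $C_Y$ its cone. We say that $Y$ is \emph{pure} if $C_Y=0$, and \emph{pure at a point} $y$ if the pullback of $C_Y$ to $\SH(k(y))$ is zero.
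\end{df}

By \cite[Proposition~B.3]{BH}, the scheme $Y$ is pure if and only if it is so at each point.

\begin{lem}\label{lem:formal}
\begin{enumerate}[label={(\roman*)}]
\item\label{formal1} Let $g\colon Y'\to Y$ be smooth, $y'\in Y'$ and $y=g(y')$. If $Y$ is pure at $y$, then $Y'$ is pure at $y'$. The converse holds if $k(y')$ is $k(y)$ or a rational function field $k(y)(\lambda)$.
\item\label{formal2} Let $\iota\colon D\to Y$ be a closed immersion, with $D$ pure. Then the cone of $\pp_\iota(\sH)$ is a suspension of $\iota^!C_Y$. In particular $\pp_\iota(\sH)$ is invertible if $Y$ is pure.
\end{enumerate}
\end{lem}
\begin{proof}
In \ref{formal1}, the object $C_{Y'}$ is a twist of $g^*C_Y$. Pullback along $F\to F(\lambda)$ is conservative, because a cohomology class $z$ of a smooth $F$-scheme is the residue at $\lambda=0$ of the product of $z$ with the class of the unit $\lambda$. In \ref{formal2}, the isomorphism $\varphi_D$ is, up to a twist, the composite of $\pp_\iota(\sH)$ and $\iota^!\varphi_Y$.
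\end{proof}

\begin{lem}\label{lem:dvr}
Let $A$ be a discrete valuation ring with uniformiser $t$ and residue field $F$, and $\iota$ the inclusion of its closed point. Then the map $\sH\tw{-1}\to\iota^!\sH$ is invertible in $\SH(F)$.
\end{lem}
\begin{proof}
An object of $\SH(F)$ vanishes as soon as its cohomology vanishes on the function fields of smooth $F$-schemes \cite{Morel}. Such a field $F'$ is the residue field of a henselian discrete valuation ring $A'$ with uniformiser $t$, obtained by henselising a smooth $A$-scheme. So it suffices to prove that $\sH$ is pure along $A'$.

Let $K'$ be the fraction field of $A'$. By \ref{H2} and the structure of the Galois cohomology of $K'$, we have $\sH^{*,*}(A')=\sH^{*,*}(F')$, and $\sH^{*,*}(K')$ is free over this ring on $1$ and the class $(t)\in\sH^{1,1}(K')$. Thus $z\mapsto\partial(z\cdot(t))$ is a bijection from $\sH^{*,*}(F')$ to the cohomology of $A'$ with support in the closed point. This map is the Gysin morphism, since $\kappa$ is the boundary of the class of $t$.
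\end{proof}

\begin{cor}\label{cor:easy}
Smooth $\FF_p$-schemes are pure. Any $Y$ is pure at its points of characteristic zero, and at its points of codimension one.
\end{cor}
\begin{proof}
The scheme $\Spec\FF_p$ is pure by Lemma~\ref{lem:dvr}, and $\Spec\QQ_p$ is open in $S$. By Lemma~\ref{lem:formal}~\ref{formal1}, smooth schemes over these two fields are pure. It remains to treat a generic point $y$ of the special fibre of a flat $S$-scheme $Y$. Shrinking $Y$, we may assume that the reduced special fibre $\iota\colon D\to Y$ is smooth over $\FF_p$. As $C_Y$ is supported on $D$, we have $\iota^*C_Y=\iota^!C_Y$. This object vanishes at $y$ by Lemma~\ref{lem:formal}~\ref{formal2} and Lemma~\ref{lem:dvr} applied to $\OO_{Y,y}$.
\end{proof}

\begin{lem}\label{lem:retract}
Let $g\colon Y'\to Y$ be a projective, surjective, generically finite morphism of odd degree between integral schemes. For every $\sH$-module $M$ on $Y$, the composite
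\[
M\to g_*g^*M\xrightarrow{\pp_g}g_*g^!M\to M
\]
is the identity. If $Y'$ is pure, so is $Y$.
\end{lem}
\begin{proof}
By the projection formula, the composite is multiplication by $g_*(1)\in\sH^{0,0}(Y)=\ZZ/2$. Restricting to the generic point, we find that this class is the degree of $g$. Now apply the first statement to the source and to the target of $\varphi_Y$. Since
\[
\varphi_{Y'}=\pp_g\circ g^*\varphi_Y=g^!\varphi_Y\circ\pp_g,
\]
the map $\varphi_Y$ is a retract of $g_*\varphi_{Y'}$.
\end{proof}

\begin{lem}\label{lem:blowup}
Let $Y$ be pure, $i\colon Z\to Y$ a closed subscheme of codimension two which is smooth over $\FF_p$, and $g\colon\widetilde Y\to Y$ its blow-up. Then $g_*C_{\widetilde Y}=0$.
\end{lem}
\begin{proof}
The exceptional divisor $j\colon P\to\widetilde Y$ is smooth over $\FF_p$, and $C_{\widetilde Y}$ is supported on $P$. By Lemma~\ref{lem:formal}~\ref{formal2}, we must show that $j_*\colon\sH^{*,*}(P)\to\sH^{*,*}_P(\widetilde Y)$ is bijective after any smooth base change $U\to Y$. The hypotheses are stable under such a base change, so we may assume that $U=Y$.

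By cdh descent, the pullbacks $\Gamma_Z(Y,\sH)\to\Gamma_P(\widetilde Y,\sH)$ and $\Gamma(Z,\sH)\to\Gamma(P,\sH)$ have the same cone, in each weight. By Lemma~\ref{lem:retract} the first one has the retraction $g_*$. Hence
\[
(g_*,j^*)\colon\sH^{*,*}_P(\widetilde Y)\to\sH^{*,*}_Z(Y)\oplus\big(\sH^{*,*}(P)/\sH^{*,*}(Z)\big)
\]
is bijective. The $\sH^{*,*}(Z)$-module $\sH^{*,*}(P)$ is free on $1$ and $\xi=c_1(\OO(1))$. The Gysin morphism of $P\to Z$ maps these classes to $0$ and $1$, and $j^*j_*$ is multiplication by $\xi$. For $x,y\in\sH^{*,*}(Z)$ we thus have
\[
(g_*,j^*)\,j_*(x+y\xi)=(i_*y,\ x\xi+y\xi^2).
\]
As $Y$ and $Z$ are pure, the map $i_*$ is bijective. Therefore so is $j_*$.
\end{proof}

\subsection{Monomial schemes}
Let $V$ be the ring of integers of a finite extension of $\QQ_p$, and $\pi$ a uniformiser. For $a=(a_1,\dots,a_r)\in\NN^r$, consider the regular scheme
\[
Y_a=\Spec V[u^{\pm1},t_1,\dots,t_r]/(ut_1^{a_1}\cdots t_r^{a_r}-\pi),
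\]
and its closed subset $O_a$ defined by $t_1=\dots=t_r=0$.

\begin{lem}\label{lem:monomial}
The schemes $Y_a$ are pure.
\end{lem}
\begin{proof}
If $a=0$, then $Y_a$ has characteristic zero. We use induction on $r$, and for fixed $r$ on $a_1+\dots+a_r$. Let $a'$ be obtained by deleting the $i$-th entry of $a$. The open subset $t_i\neq0$ of $Y_a$ is isomorphic to $Y_{a'}\times\Gm$, so that by induction
\begin{equation}\label{eq:support}
\text{$C_{Y_a}$ is supported on $O_a$, for every $a\in\NN^r$.}
\end{equation}
If $a_i=0$, then $Y_a=Y_{a'}\times\mathbb A^1$ is pure. So we assume that all $a_i$ are positive.

Suppose that $r=1$. Then $O_a$ is a copy of $\Gm$ over the residue field of $V$, and $Y_a$ is pure at its generic point by Corollary~\ref{cor:easy}. The group $\Gm$ acts on $Y_a$ by $\lambda\cdot(u,t_1)=(\lambda^{-a_1}u,\lambda t_1)$. Let $y\in O_a$, and let $y'\in\Gm\times Y_a$ be the generic point of the fibre over $y$ of the projection. The action morphism is smooth, and maps $y'$ to the generic point of $O_a$. Applying Lemma~\ref{lem:formal}~\ref{formal1} to the action and then to the projection, we see that $Y_a$ is pure at $y$.

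Suppose that $r\geq2$, and say $a_1\geq a_2$. Let $b=(a_1-a_2,a_2,\dots,a_r)$, so that $Y_b$ is pure by induction. Its subscheme $t_1=t_2=0$ has codimension two and is smooth over $\FF_p$. The blow-up $g\colon\widetilde Y\to Y_b$ of this subscheme is covered by the two charts $Y_a$ and $Y_{a''}$, where $a''=(a_1-a_2,a_1,a_3,\dots,a_r)$. By \eqref{eq:support}, the object $C_{\widetilde Y}$ is supported on $O_a\sqcup O_{a''}$. These two subsets are closed in $\widetilde Y$, and $g$ maps each of them isomorphically onto $O_b$. Hence the vanishing of $g_*C_{\widetilde Y}$, given by Lemma~\ref{lem:blowup}, implies that of $C_{\widetilde Y}$.
\end{proof}

\subsection{Alterations}
We use Gabber's refinement of de Jong's theorem, for the prime $\ell=2$.

\begin{thm}[{\cite[Expos\'e~X, Theorem~2.4]{ILO}}]\label{thm:gabber}
Let $Y$ be an integral, flat, separated $S$-scheme of finite type. Then there are $V,\pi$ as above, a regular integral $V$-scheme $Y'$, and a projective, surjective, generically finite $S$-morphism $Y'\to Y$ of odd degree, with the following properties. The special fibre of $Y'$ is supported on a strict normal crossings divisor, and near each of its points $Y'$ is \'etale locally isomorphic to
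\[
\Spec V[u_1^{\pm1},\dots,u_h^{\pm1},t_1,\dots,t_m]/(u_1^{b_1}\cdots u_h^{b_h}t_1^{a_1}\cdots t_r^{a_r}-\pi),
\]
where $r\le m$ and the integers $a_i,b_j$ are not all divisible by $p$.
\end{thm}

\begin{prop}\label{prop:allpure}
Every regular quasi-projective $S$-scheme is pure.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:easy} and Lemma~\ref{lem:retract}, it suffices to show that a scheme $Y'$ as in Theorem~\ref{thm:gabber} is pure at each point $y$ of its special fibre. On a Zariski neighbourhood $U$ of $y$, write $\pi=ut_1^{a_1}\cdots t_r^{a_r}$, where $u$ is a unit and the $t_i$ define the components of the special fibre through $y$. Consider the morphism
\[
U\times\Gm^r\to Y_a,\qquad (z,v)\mapsto\big(u(z)v_1^{-a_1}\cdots v_r^{-a_r},\ v_1t_1(z),\dots,v_rt_r(z)\big).
\]
We claim that it is smooth along $\{y\}\times\Gm^r$. This may be checked \'etale locally on $U$, and multiplying the $t_i$ by units changes the morphism by an automorphism of its source. So we may assume that $U$ is the model of Theorem~\ref{thm:gabber}, where we count among the $u_j$ those $t_i$ with $i\le r$ that are invertible at $y$. Up to a factor $\mathbb A^{m-r}$, the morphism is then a base change of the homomorphism
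\[
\Gm^h\times\Gm^r\to\Gm,\qquad (u,v)\mapsto u_1^{b_1}\cdots u_h^{b_h}v_1^{-a_1}\cdots v_r^{-a_r},
\]
which is smooth over $V$ because some exponent is prime to $p$. This proves the claim. By Lemma~\ref{lem:monomial} and Lemma~\ref{lem:formal}~\ref{formal1}, the scheme $U\times\Gm^r$ is pure at $(y,1)$, hence $U$ is pure at $y$.
\end{proof}

\begin{cor}\label{cor:Hpure}
Let $R$ be a complete regular local $\Zh$-algebra. Then $\sH$ is pure along the localisation of $R$ at any prime ideal.
\end{cor}
\begin{proof}
Assume that $R$ has residue characteristic $p>0$. By Cohen's theorem $R=Q/(g)$, where $Q$ is a power series ring over a Cohen ring and $g\in\mm_Q\smallsetminus\mm_Q^2$. The morphism $\ZZ_p\to Q$ is regular. By Popescu's theorem \cite{Popescu}, the ring $Q$ is thus a filtered colimit of essentially smooth local $\ZZ_p$-algebras $Q_\lambda$, along local homomorphisms. For $\lambda$ large, $g$ comes from an element of $\mm_{Q_\lambda}\smallsetminus\mm_{Q_\lambda}^2$. It follows that $R$, and hence any localisation $A$ of $R$ at a prime, is a filtered colimit of local rings $A_\lambda$ of regular affine $S$-schemes of finite type, along local homomorphisms.

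A regular system of parameters of $A$ comes from $A_\lambda$ for $\lambda$ large. It is then part of a regular system of parameters of $A_\lambda$, and defines a regular closed subscheme. The corresponding Gysin morphism is bijective by Proposition~\ref{prop:allpure} and Lemma~\ref{lem:formal}~\ref{formal2}, and we pass to the colimit.

In residue characteristic zero, the same argument reduces the statement to the purity theorem of Morel and Voevodsky for smooth pairs over $\QQ$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

\subsection{The very effective filtration}
The very effective spectra are those generated under colimits and extensions by the suspension spectra of smooth schemes. They are stable under smash products and pullbacks. Let $F^q\to\sGW$ be the universal map in $\SH(\Zh)$ whose source has the form $E\tw q$ with $E$ very effective. The colimit of the $F^q$ as $q\to-\infty$ is $\sGW$, and by the universal property the multiplication lifts to pairings
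\begin{equation}\label{eq:pairing}
F^q\wedge F^{q'}\to F^{q+q'}.
\end{equation}
On other schemes we always use the pullbacks of these spectra. Let $\eta\colon\Sigma^{1,1}\one\to\one$ be the Hopf map.

\begin{thm}[Bachmann]\label{thm:layers}
In $\SH(\Zh)$, the cone of $F^{q+1}\to F^q$ is $L_q\tw q$, where $L_q$ depends only on $q$ modulo $4$. We have $L_1=\sH$, $L_2=\HZ$ and $L_3=0$, and there are distinguished triangles
\begin{gather*}
\Sigma^{1,0}\sH\to L_0\to\widetilde{\mathbf H}\ZZ,\qquad \widetilde{\mathbf H}\ZZ\to\HZ\oplus\KW\to\kM,\\
\Sigma^{1,1}\KW\xrightarrow{\eta}\KW\to\kM,\qquad \Sigma^{0,-1}\sH\to\sH\to\kM.
\end{gather*}
For a field $F$ and $w\in\ZZ$, the homotopy of $\Gamma(F,\Sigma^{w,w}\kM)$ is concentrated in degree zero.
\end{thm}

The layers are computed in \cite{Bac17} over fields, and in \cite{Bac22b} over Dedekind schemes (see also \cite{KRO}). The statements on $\widetilde{\mathbf H}\ZZ$, $\KW$ and $\kM$ are in \cite[\S\S2--4]{Bac22a}.

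In this subsection $(R,\mm,k)$ is a complete regular local $\Zh$-algebra of dimension $n$, and $X=\Spec R$.

\begin{notation}
For a motivic spectrum $E$ we write $E_\nu=E\wedge\one/2^\nu\wedge\one/\eta^\nu$. For $E\in\SH(X)$ or $E\in\SH(k)$, we set $\widehat E=\lim_\nu E_\nu$.
\end{notation}

The functor $E\mapsto\widehat E$ is the Bousfield localisation at $\one/2\wedge\one/\eta$. It is thus exact, and \eqref{eq:pairing} induces pairings $\widehat F^q\wedge\widehat F^{q'}\to\widehat F^{q+q'}$ in $\SH(X)$.

\begin{lem}\label{lem:layers}
Let $Z\subset X$ be closed of codimension $c$. If $w<c$, then $\pi_0\Gamma_Z(X,\widehat L_q\tw w)=0$ for all $q$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:Hpure}, the spectra $\sH$ and $\kM$ are pure along all the local rings of $X$. For these spectra, a point $x\in Z$ of codimension $d\geq c$ therefore contributes $\Gamma(k(x),E\tw{-d})$ to \eqref{eq:coniveau}. Using \ref{H1} and the last statement of Theorem~\ref{thm:layers}, we deduce:
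\begin{enumerate}[label={(\alph*)}]
\item\label{la} $\Gamma_Z(X,\Sigma^{a,b}\sH)=0$ for all $a$ and all $b<c$,
\item\label{lb} for all $b$, the homotopy of $\Gamma_Z(X,\Sigma^{b,b}\kM)$ lies in degrees at most $-c$.
\end{enumerate}
As $\eta$ acts trivially on $\HZ$-modules, the spectra $\sH$ and $\kM$ are complete, and the completion of $\HZ$ is $\lim_\nu\HZ/2^\nu$. By \ref{la}, the functor $\Gamma_Z(X,(-)\tw w)$ thus vanishes on the completions of $\sH$, $\kM$ and $\HZ$.

In view of Theorem~\ref{thm:layers}, it remains to consider $\KW$. The spectrum $\KW/\eta^\nu$ is a finite extension of spectra $\Sigma^{b,b}\kM$. It is therefore complete, and the completion of $\KW$ is $\lim_\nu\KW/\eta^\nu$. By \ref{lb}, the homotopy of $\Gamma_Z(X,(\KW/\eta^\nu)\tw w)$ lies in degrees at most $w-c<0$. This property passes to the limit.
\end{proof}

\begin{prop}\label{prop:lift}
Let $Z\subset X$ be closed of codimension $c$, and $\alpha\in\GW^i_Z(X)$. Then the image of $\alpha$ in $\pi_0\Gamma_Z(X,\widehat{\sGW}\tw i)$ lifts to $\pi_0\Gamma_Z(X,\widehat F^{c-i}\tw i)$.
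\end{prop}
\begin{proof}
As $A_Z$ is compact, $\alpha$ lifts to $F^q\tw i$, hence to $\widehat F^q\tw i$, for some $q$. The obstruction to lifting a class from $\widehat F^q\tw i$ to $\widehat F^{q+1}\tw i$ lies in $\pi_0\Gamma_Z(X,\widehat L_q\tw{q+i})$. By Lemma~\ref{lem:layers} this group vanishes as long as $q<c-i$.
\end{proof}

\begin{prop}\label{prop:top}
If $q+i>n$, then $\pi_0\Gamma_{\mm}(X,\widehat F^q\tw i)=0$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:layers}, each $(L_q)_\nu$ belongs to the thick subcategory generated by the spectra $\Sigma^{a,b}\sH$, hence is pure along $R$ by Corollary~\ref{cor:Hpure}. The cone of $F^q\to\sGW$ is a filtered colimit of finite extensions of layers, and $\sGW$ is pure along $R$ by Theorem~\ref{thm:devissage}. It follows that $(F^q)_\nu$ is pure along $R$. Therefore
\[
\Gamma_{\mm}(X,\widehat F^q\tw i)\simeq\lim_\nu\Gamma(k,E_\nu),\qquad\text{where }E=F^q\tw{i-n}\in\SH(k).
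\]
As $q+i-n\geq1$, the spectrum $E$ is $1$-connective for the homotopy $t$-structure. So are the $E_\nu$, and so are the fibres of the maps $E_{\nu+1}\to E_\nu$, being finite extensions of spectra $\Sigma^{b,b}(E_1)$. By Morel's connectivity theorem \cite{Morel}, the functor $\Gamma(k,-)$ preserves $1$-connectivity. Hence the groups $\pi_0\Gamma(k,E_\nu)$ vanish, and the tower $\pi_1\Gamma(k,E_\nu)$ has surjective transition maps. We conclude using the Milnor exact sequence.
\end{proof}

\subsection{Products}
The last ingredient is the solution of the homotopy limit problem, in the following form.

\begin{thm}[{\cite{HKO,BKSO,RSO}}]\label{thm:hlp}
Let $F$ be a field of characteristic not two with $\cd_2F<\infty$. Then $\sGW/2$ is $\eta$-complete in $\SH(F)$. In other words, $\widehat{\sGW}=\lim_\nu\sGW/2^\nu$.
\end{thm}

\begin{thm}\label{thm:main}
Let $(R,\mm,k)$ be a regular local ring of dimension $n$ in which $2$ is invertible. Let $Z_1,\dots,Z_s$ be closed subsets of $\Spec R$ such that
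\[
Z_1\cap\dots\cap Z_s=\{\mm\}\qquad\text{and}\qquad(n-\dim Z_1)+\dots+(n-\dim Z_s)>n.
\]
Then, for all $i_1,\dots,i_s\in\ZZ$, the following product is zero:
\[
\GW^{i_1}_{Z_1}(R)\times\dots\times\GW^{i_s}_{Z_s}(R)\to\GW^{i_1+\dots+i_s}_{\mm}(R).
\]
\end{thm}
\begin{proof}
Completing $R$ preserves the hypotheses, and by Theorem~\ref{thm:devissage} it does not change the target. So we assume that $R$ is complete, and write $X=\Spec R$. Set $i=i_1+\dots+i_s$ and $l=i-n$. Let $c_\nu=n-\dim Z_\nu$ be the codimension of $Z_\nu$, and $c=c_1+\dots+c_s$. Take classes $\alpha_\nu\in\GW^{i_\nu}_{Z_\nu}(R)$, and let $x\in\GW^l(k)$ correspond to their product. By Theorem~\ref{thm:ci}, the element $x$ is torsion.

By Proposition~\ref{prop:lift}, after completion each $\alpha_\nu$ lifts to $\widehat F^{c_\nu-i_\nu}\tw{i_\nu}$. Using the pairings \eqref{eq:pairing}, we see that the image of $\alpha_1\cdots\alpha_s$ in $\pi_0\Gamma_{\mm}(X,\widehat{\sGW}\tw i)$ comes from $\pi_0\Gamma_{\mm}(X,\widehat F^{c-i}\tw i)$. As $c>n$, this group is zero by Proposition~\ref{prop:top}. The spectra $\sGW_\nu$ are pure along $R$, and the Gysin morphism is natural in the spectrum. Therefore $x$ maps to zero in $\pi_0\Gamma(k,\widehat{\sGW}\tw l)$.

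Let $F/k$ be a field extension with $\cd_2F<\infty$. Then $x_F$ maps to zero in $\pi_0\Gamma(F,\widehat{\sGW}\tw l)$, hence in $\pi_0\Gamma(F,(\sGW/2^\nu)\tw l)$ for all $\nu$ by Theorem~\ref{thm:hlp}. This means that $x_F$ is divisible by every power of $2$ in $\GW^l(F)$. By Lemma~\ref{lem:field} below, we have $x=0$.
\end{proof}

Taking $s=2$, we obtain the statement predicted in \cite{FS}.

\begin{cor}
Let $(R,\mm)$ be a regular local ring of dimension $n$ in which $2$ is invertible. Let $Z,T\subset\Spec R$ be closed subsets with $Z\cap T=\{\mm\}$ and $\dim Z+\dim T<n$. Then the products
\[
\GW^i_Z(R)\times\GW^j_T(R)\to\GW^{i+j}_{\mm}(R)\qquad\text{and}\qquad\W^i_Z(R)\times\W^j_T(R)\to\W^{i+j}_{\mm}(R)
\]
are zero for all $i,j\in\ZZ$.
\end{cor}
\begin{proof}
The first statement is a case of Theorem~\ref{thm:main}. The second follows, since the derived Witt groups are quotients of the Grothendieck--Witt groups, compatibly with products.
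\end{proof}

\appendix

\section{Fields of finite cohomological dimension}

\begin{lem}\label{lem:field}
Let $k$ be a field of characteristic not two, and $x\in\GW^l(k)$ a nonzero torsion element. Then there are a field extension $F/k$ with $\cd_2F<\infty$ and an integer $\nu$ such that $x_F\notin2^\nu\GW^l(F)$.
\end{lem}
\begin{proof}
By \eqref{eq:fields} and periodicity, we may assume that $l\in\{0,3\}$. If $l=3$, we take for $F$ an algebraic closure of $k$, and $\nu=1$.

Assume that $l=0$. Then $x$ has rank zero, so its Witt class is nonzero. Let $q$ be the anisotropic form in this class, and choose $d\geq1$ with $\dim q\le2^d$. We build a tower of fields starting from $k$, by alternating two operations:
\begin{enumerate}[label={(\alph*)}]
\item pass to the free compositum of the function fields of all quadratic forms of dimension greater than $2^d$,
\item pass to the fixed field of a $2$-Sylow subgroup of the absolute Galois group.
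\end{enumerate}
The form $q$ stays anisotropic under the first operation by Hoffmann's separation theorem \cite{Hoffmann}, and under the second by Springer's theorem \cite[Corollary~18.5]{EKM}. So it is anisotropic over the union $F$ of the tower.

Every form of dimension greater than $2^d$ over $F$ is isotropic. Hence all $(d+1)$-fold Pfister forms over $F$ are hyperbolic, and $I^{d+1}(F)=0$. By the Milnor conjecture \cite{OVV} we have $H^{d+1}(F,\ZZ/2)=0$. As the absolute Galois group of $F$ is a pro-$2$-group, this gives $\cd_2F\le d$. Finally $2^{d+1}\W(F)\subset I^{d+1}(F)=0$, while the Witt class of $x_F$ is nonzero. We may thus take $\nu=d+1$.
\end{proof}

\end{document}
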